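\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\sHom}{\mathcal{H}om}
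\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[The Picard group of moduli of sheaves on a quadric]{A short computation of the Picard group of the moduli space of sheaves on a quadric surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Pedchenko's theorem on the Picard group of the moduli space of semistable sheaves on $\PP^1\times\PP^1$, for a generic polarization near the anticanonical class. The proof uses no resolutions of sheaves. We test determinant line bundles on direct sums of rank one sheaves and then count unstable divisors. The same argument settles the cases that Pedchenko left as a conjecture.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

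\section{Introduction}

The subject of this paper is the Picard group of the moduli space $M(\bv)$ of Gieseker semistable sheaves of character $\bv$ on the complex surface $X=\PP^1\times\PP^1$.

We write a character of positive rank $r$ as $\bv=(r,\nu,\Delta)$, where
$$\nu=\frac{c_1}{r},\qquad \Delta=\frac{\nu^2}{2}-\frac{\ch_2}{r}.$$
The model for the problem is the projective plane. There the exceptional bundles define a curve in the $(\nu,\Delta)$-plane that bounds the characters with positive dimensional moduli space \cite{DLP85}. Dr\'ezet \cite{Dre88} proved that the Picard group is $\ZZ^2$ above this curve and $\ZZ$ on it.

On $X$, with a generic polarization near $-K_X$, the curve is replaced by the \emph{Dr\'ezet--Le Potier surface}, or DLP-surface \cite{Rud94,CH21}. It has a branch for each exceptional bundle of rank less than $r$. For $\Delta>\frac12$, Yoshioka \cite{Yos96} showed that the Donaldson homomorphism $\lambda\colon\bv^\perp\cong\ZZ^3\to\Pic(M(\bv))$ is onto, so the problem is to find its kernel. If $\bv$ lies on the branch of $E$, then the kernel contains a class $[\overline E]$, equal to $[E^\vee]$ or $[E^\vee\otimes K_X]$. Pedchenko \cite{Ped20} discovered that the kernel can be larger for certain characters, which he called \emph{bad} (Definition \ref{def:bad}). The complete answer is as follows.

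\begin{theorem}\label{thm:main}
Let $\bv=(r,\nu,\Delta)\in K(X)$ with $r\ge2$ and $\Delta\ge\frac12$. Polarize $X$ by a generic class close to $-K_X$, as in \S\ref{ss:pol}.
\begin{enumerate}
\item If $\bv$ lies above the DLP-surface, then $\lambda$ is an isomorphism and $\Pic(M(\bv))\cong\ZZ^3$.
\item If $\bv$ lies on a single branch, given by $E$, then $\lambda$ is onto. Moreover:
\begin{enumerate}
\item if $\bv$ is good, then $\ker\lambda=\ZZ[\overline E]$ and $\Pic(M(\bv))\cong\ZZ^2$;
\item if $\bv$ is bad, then $\ker\lambda=\ZZ[\overline E]\oplus\ZZ\bu$, with $\bu$ as in Lemma \ref{lem:u}, and $\Pic(M(\bv))\cong\ZZ$.
\end{enumerate}
\item
\begin{enumerate}
\item If $\Delta>\frac12$ and $\bv$ lies on the branches of two different bundles $E_1,E_2$, then $\lambda$ is onto, $\ker\lambda=\ZZ[\overline{E}_1]\oplus\ZZ[\overline{E}_2]$ and $\Pic(M(\bv))\cong\ZZ$.
\item If $\Delta=\frac12$ and $M(\bv)\neq\emptyset$, then $M(\bv)$ is a projective space and $\Pic(M(\bv))\cong\ZZ$.
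\end{enumerate}
\end{enumerate}
\end{theorem}

This contains Pedchenko's main results \cite[Theorems 1.1, 5.1 and 6.3]{Ped20} and proves \cite[Conjecture 6.6]{Ped20}. His theorems have extra hypotheses in three places. In (1), $\bv$ is good or $\Delta$ is large enough. In (2b), $E$ is a line bundle, and the second generator is not identified. In (3a), $\bv$ is primitive or $(E_1,E_2)$ is an exceptional pair.

Pedchenko's proof parameterizes sheaves by Gaeta-type and Beilinson-type resolutions, chosen case by case, and computes equivariant Picard groups of the parameter spaces. We use a single smooth stack $\cP$ for all cases. It consists of the sheaves whose Harder--Narasimhan slopes are close together. It contains direct sums of rank one sheaves, and these show in a few lines that $K(X)\to\Pic(\cP)$ is injective. Hence the rank of $\ker\lambda$ is at most the number of unstable divisors in $\cP$, and Riemann--Roch bounds this number. For a bad character, the extra relation comes from the universal family over a moduli space isomorphic to $\PP^1$.

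Several ideas come from earlier work. The study of $\Pic(M(\bv))$ through unstable divisors in a larger family is due to Dr\'ezet \cite{Dre88}, and Yoshioka \cite{Yos96} computed equivariant Picard groups of families of prioritary sheaves. Our Proposition \ref{prop:divisors} is essentially \cite[Propositions 3.4 and 3.5]{Ped20}. We give a shorter proof of it, which keeps the estimates of \cite[Lemma 4.8]{DLP85} and \cite[Proposition 2.4]{Dre88} and a parity argument of Pedchenko. Coskun and Huizenga \cite{CH20,CH21} build prioritary sheaves from sums of line bundles, and the family with a moving point comes from \cite[Example 8.1.7]{HL10}. For $\Delta=\frac12$ we adapt an argument of Mukai \cite{Muk87} and pass to symmetric products as in \cite{Ped20}. No result proved in \cite{Ped20} is used. The theorems of Walter, Gorodentsev, Rudakov, Coskun--Huizenga and Yoshioka that we quote are quoted there as well.

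\subsection*{Organization of the paper}
Section \ref{s:prelim} fixes notation and states the quoted results. In \S\ref{s:shatz} we find the possible unstable divisors, and in \S\ref{s:split} we bound the kernel of $\lambda$. Section \ref{s:pic} proves the theorem for good characters, together with part (3). Section \ref{s:bad} treats bad characters and completes the proof.

\section{Preliminaries}\label{s:prelim}

\subsection{Chern characters}
We identify $\Pic(X)$ with $\ZZ^2$, so that $K_X=(-2,-2)$, and classes in $K(X)\cong\ZZ^4$ with their Chern characters. To a character $\ba=(r_\ba,\nu_\ba,\Delta_\ba)$ of positive rank we attach numbers $s_\ba,t_\ba,\delta_\ba$ by
$$\nu_\ba=(s_\ba+t_\ba,\ s_\ba-t_\ba),\qquad \delta_\ba=\Delta_\ba-\tfrac12 .$$
Riemann--Roch reads
\begin{equation}\label{eq:RR}
\chi(\ba,\bb)=r_\ba r_\bb\big((1+s_\bb-s_\ba)^2-(t_\bb-t_\ba)^2-\Delta_\ba-\Delta_\bb\big).
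\end{equation}
In particular $\chi(\ba,\ba)=-2r_\ba^2\delta_\ba=r_\ba^2-c_1^2+2r_\ba\ch_2$. On $X$ the number $c_1^2$ is even and $\ch_2$ is an integer. Hence $\delta_\ba=0$ forces $r_\ba$ to be even.

\subsection{Stability and the polarization}\label{ss:pol}
Fix $\bv=(r,\nu,\Delta)$ with $r\ge2$ and $\Delta\geq\frac12$. Let $H=(1,1+\epsilon)$, where $\epsilon\neq0$ is rational and sufficiently small in terms of $r$. We normalize the slope as
$$\mu_\ba=\frac{\nu_\ba\cdot H}{2+\epsilon}=s_\ba+\eta\, t_\ba,\qquad \eta=\frac{\epsilon}{2+\epsilon},$$
and we may assume $|\eta|<1/(4r^2)$. Note that $\mu_{K_X}=-2$.

(Semi)stable means Gieseker (semi)stable for $H$, and $p_\ba$ is the reduced Hilbert polynomial. We write $\cM(\ba)$ for the stack of semistable sheaves of character $\ba$, and call $\ba$ \emph{semistable} if this stack is nonempty. In that case $\Delta_\ba\ge0$ by Bogomolov's inequality. For semistable sheaves $A,B$, stability and Serre duality give
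\begin{equation}\label{eq:van}
\Hom(A,B)=0\ \text{ if } p_A>p_B,\qquad \Ext^2(A,B)=0\ \text{ if }\mu_A-\mu_B<2 .
\end{equation}

As in \cite{Ped20}, where this is needed to define $\lambda$, we take $H$ \emph{generic}: $\xi\cdot H\ne0$ for all $\xi\in\Pic(X)$ with $-r^4\Delta/2\le\xi^2<0$. By \cite[4.C.3]{HL10}, if $A$ is semistable of rank at most $r$ and discriminant at most $\Delta$, then the characters of its Jordan--H\"older factors are proportional to that of $A$. Our assumptions on $H$ persist if $r$ and $\Delta$ are decreased.

\subsection{Prioritary sheaves}
A torsion-free sheaf $V$ is \emph{prioritary} if $\Ext^2(V,V(0,-1))=0$. Semistable sheaves are prioritary by \eqref{eq:van}.

\begin{theorem}[{\cite[Theorem 1 and Proposition 2]{Wal98}; \cite{Fog68} in rank one}]\label{thm:walter}
The stack of prioritary sheaves of character $\ba$, if nonempty, is smooth and irreducible of dimension $-\chi(\ba,\ba)$. If $\ba$ is semistable, then $M(\ba)$ is irreducible and normal, and its stable locus is smooth.
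\end{theorem}

\subsection{Exceptional bundles and existence of semistable sheaves}
A sheaf $E$ is \emph{exceptional} if $R\Hom(E,E)=\mathbb C$. Then $\chi(E,E)=1$, so $[E]$ is primitive and $\delta_E=-1/(2r_E^2)$. Torsion-free exceptional sheaves on $X$ are locally free and slope stable for $-K_X$ \cite{Gor89}, and so they are determined by their characters. Up to twist there are finitely many of rank less than $r$. Since $\epsilon$ is small, all of these are slope stable for $H$.

\begin{theorem}[{\cite{Rud94}; \cite[Corollary 7.6, Propositions 9.5 and 9.6]{CH21}}]\label{thm:exist}
The character $\bv$ is semistable if and only if every exceptional bundle $E$ with $r_E<r$ and $|\mu_E-\mu_\bv|\le1$ satisfies
\begin{equation}\label{eq:DLP}
\chi(E,\bv)\le0\ \text{ if }\mu_E\ge\mu_\bv,\qquad \chi(\bv,E)\le0\ \text{ if }\mu_E\le\mu_\bv .
\end{equation}
If $\bv$ is semistable and $\Delta>\frac12$, then there are stable sheaves of character $\bv$.
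\end{theorem}

These inequalities are written $\Delta\ge\mathrm{DLP}^{<r}_H(\nu)$ in \cite{CH21,Ped20}. From now on $\bv$ is semistable. A bundle $E$ as in the theorem is \emph{associated} to $\bv$ if equality holds in an inequality of \eqref{eq:DLP} that applies to it. We then say that $\bv$ lies \emph{on the branch} of $E$. If no bundle is associated to $\bv$, then $\bv$ lies \emph{above} the DLP-surface.

\begin{definition}[{\cite[Definition 3.6]{Ped20}}]\label{def:bad}
The character $\bv$ is \emph{bad} if $\bv=\bv_1+\bv_2$ for semistable characters $\bv_i=(r_i,\nu_i,\Delta_i)$ such that $p_{\bv_1}>p_{\bv_2}$, $\min(\Delta_1,\Delta_2)=\frac12$, $\chi(\bv_1,\bv_2)=-1$, and
$$\nu_2-\nu_1=\frac{(k,-k)}{r_1r_2}\quad\text{for an integer $k$ with } 0<|k|\le r_1r_2 .$$
Otherwise $\bv$ is \emph{good}.
\end{definition}

\subsection{The Donaldson homomorphism}
Let $\mathcal V$ be a flat family of sheaves on $X$ over a scheme or stack $S$, and let $\pi,q$ be the projections of $S\times X$ to $S$ and $X$. The homomorphism
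$$\lambda_S\colon K(X)\to\Pic(S),\qquad \bu\mapsto\det R\pi_*(\mathcal V\otimes q^*\bu),$$
commutes with base change. At a point corresponding to $A\oplus B$, the automorphism that scales $A$ by $z\in\mathbb C^*$ acts on the fiber of $\lambda_S(\bu)$ by $z^{\chi(\bu\cdot A)}$. See \cite[\S8.1]{HL10}.

Put $\bv^\perp=\{\bu:\chi(\bu\cdot\bv)=0\}\cong\ZZ^3$ and let $\bu\in\bv^\perp$. Since $H$ is generic, the automorphisms of polystable sheaves act trivially on the fibers of $\lambda_{\cM(\bv)}(\bu)$. This bundle therefore descends to a line bundle $\lambda(\bu)$ on $M(\bv)$ \cite[Theorem 4.2.15]{HL10}. The pullback $\Pic(M(\bv))\to\Pic(\cM(\bv))$ is injective, because $M(\bv)$ is a good quotient. So for $U\in D^b(X)$,
\begin{equation}\label{eq:ker}
R\Gamma(X,U\otimes^L V)=0\ \text{ for all }V\in\cM(\bv)\quad\Longrightarrow\quad [U]\in\ker\lambda .
\end{equation}

\begin{theorem}[{\cite[Corollary 3.4]{Yos96}, in the form recalled in \cite[Theorem 2.8]{Ped20}}]\label{thm:yos}
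If $\Delta>\frac12$, $H$ is generic, and there are stable sheaves of character $\bv$, then $\lambda\colon\bv^\perp\to\Pic(M(\bv))$ is surjective.
\end{theorem}

\section{The Shatz stratification}\label{s:shatz}

\subsection{Estimates for the Euler pairing}
All characters in this subsection have rank between $1$ and $r$. Put
$$n(\ba,\bb)=\max\{-\chi(\ba,\bb),\,-\chi(\bb,\ba)\}\in\ZZ .$$
This function is symmetric, and it is subadditive in each variable. With $f(x)=2|x|-x^2$, formula \eqref{eq:RR} gives
\begin{equation}\label{eq:N}
N(\ba,\bb):=\frac{n(\ba,\bb)}{r_\ba r_\bb}=f(s_\ba-s_\bb)+(t_\ba-t_\bb)^2+\delta_\ba+\delta_\bb .
\end{equation}
It also shows that $n(\ba,\bb)=-\chi(\ba,\bb)$ whenever $s_\ba\ge s_\bb$.

The function $f$ is increasing on $[0,1]$, and $f(x+y)=f(x)+f(y)-2xy$ for $x,y\ge0$. Hence $f(x-y)\le f(x)+f(y)$ for $|x|,|y|\le1$. So if $s_\ba$ and $s_\bb$ are within $1$ of $s_\bc$, then
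\begin{equation}\label{eq:three}
N(\ba,\bb)\le N(\ba,\bc)+N(\bb,\bc)-2\delta_\bc-2(t_\ba-t_\bc)(t_\bb-t_\bc).
\end{equation}

Call $\ba$ and $\bb$ \emph{close} if $|\mu_\ba-\mu_\bb|\le1$ and $|t_\ba-t_\bb|\le2$.

\begin{lemma}\label{lem:close}
Let $\ba,\bb$ be semistable characters with $0\le\mu_\ba-\mu_\bb\le1$.
\begin{enumerate}
\item If $\chi(\ba,\bb)\ge-1$, then $\ba$ and $\bb$ are close.
\item If they are close, then $0\le s_\ba-s_\bb\le1$, and so $n(\ba,\bb)=-\chi(\ba,\bb)$. If also $\mu_\ba=\mu_\bb$, then $\nu_\ba=\nu_\bb$.
\item If they are close and not proportional, then $n(\ba,\bb)\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\tau=t_\ba-t_\bb$. In (1), formula \eqref{eq:RR} and Bogomolov's inequality give $\tau^2\le1+(1+|\eta\tau|)^2$. Since $|\eta|<\frac1{16}$, this forces $|\tau|<2$.

In (2), the number $s_\ba-s_\bb$ lies in $\frac1{2r_\ba r_\bb}\ZZ$ and differs from $\mu_\ba-\mu_\bb$ by $|\eta\tau|<\frac1{2r^2}$. So it lies in $[0,1]$. If $\mu_\ba=\mu_\bb$, it is zero, and then $\tau=0$ because $\eta\ne0$.

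In (3) we have $p_\ba\ne p_\bb$, since otherwise (2) gives $\nu_\ba=\nu_\bb$ and then $\Delta_\ba=\Delta_\bb$. By \eqref{eq:van}, one of $\chi(\ba,\bb)$ and $\chi(\bb,\ba)$ is at most $0$.
\end{proof}

By (1) and (2), an exceptional bundle $E$ of rank less than $r$ is associated to $\bv$ if and only if it is close to $\bv$ and $n(E,\bv)=0$.

\subsection{The strata}
Let $\cP$ be the stack of torsion-free sheaves $V$ of character $\bv$ with
$$\mu_{\max}(V)-\mu_{\min}(V)\le1 .$$
This condition is open, and $\cP$ is of finite type \cite[Theorem 3.3.7]{HL10}. Since $\OO(-2,-1)$ has slope less than $-1$, we have $\Ext^2(V,V(0,-1))=\Hom(V,V(-2,-1))^*=0$ for $V\in\cP$. By Theorem \ref{thm:walter}, $\cP$ is smooth and irreducible, and $\cM(\bv)$ is a dense open substack. The complement is a finite union of \emph{Shatz strata} $S(\bv_1,\dots,\bv_l)$ with $l\ge2$. Such a stratum consists of the sheaves whose Harder--Narasimhan factors have characters $\bv_1,\dots,\bv_l$, where $p_{\bv_1}>\dots>p_{\bv_l}$. The next lemma is standard; compare \cite[Chapter 15]{LP97}.

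\begin{lemma}\label{lem:strata}
A nonempty stratum $S(\bv_1,\dots,\bv_l)\subset\cP$ is irreducible of codimension $-\sum_{i<j}\chi(\bv_i,\bv_j)$, and $\chi(\bv_i,\bv_j)\le0$ for all $i<j$.
\end{lemma}

\begin{proof}
The last claim follows from \eqref{eq:van}. Let $\cF_j$ be the stack of filtered sheaves $0=V_0\subset\dots\subset V_j$ with $V_i/V_{i-1}\in\cM(\bv_i)$. For $A\in\cM(\bv_j)$ we have $\Ext^2(A,V_{j-1})=0$ by \eqref{eq:van}. So $\cF_j\to\cF_{j-1}\times\cM(\bv_j)$ is a vector bundle stack, with fibers $[\Ext^1(A,V_{j-1})/\Hom(A,V_{j-1})]$. By Theorem \ref{thm:walter} and induction, $\cF_l$ is irreducible of dimension $-\sum_{i\le j}\chi(\bv_j,\bv_i)$. The Harder--Narasimhan filtration is unique, so $\cF_l$ maps bijectively onto the stratum and preserves automorphism groups. Now compare with $\dim\cP=-\chi(\bv,\bv)$.
\end{proof}

\subsection{Strata of codimension one}

\begin{proposition}\label{prop:divisors}
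Suppose that $\bv$ is good and has exactly $e$ associated bundles, where $e\le1$. Then $\cP$ has at most $e$ Shatz strata of codimension one.
\end{proposition}

\begin{proof}
Let $S(\bv_1,\dots,\bv_l)$ have codimension one, and write $r_i,\nu_i,s_i,t_i,\delta_i$ for the invariants of $\bv_i$. By Lemmas \ref{lem:strata} and \ref{lem:close}, the $\bv_i$ are pairwise close. Moreover $n(\bv_i,\bv_j)=1$ for one pair $I$ of distinct indices, and $n(\bv_i,\bv_j)=0$ for all other such pairs. Each $\bv_i$ is close to $\bv$, because $\nu$ is a convex combination of the $\nu_j$.

\emph{Step 1. If $\delta_i<0$, then $i\in I$ and $\bv_i$ is the character of a bundle associated to $\bv$.} Indeed $\chi(\bv_i,\bv_i)\ge1$, so Lemma \ref{lem:close}(3) and subadditivity give
$$0\le n(\bv_i,\bv)\le-\chi(\bv_i,\bv_i)+\sum_{j\ne i}n(\bv_i,\bv_j)\le0 .$$
Thus $i\in I$, $\chi(\bv_i,\bv_i)=1$ and $n(\bv_i,\bv)=0$. As $\bv_i$ is primitive, a semistable sheaf of this character is stable. It is then exceptional by \eqref{eq:van}.

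\emph{Step 2. We have $l=2$.} Since $e\le1$, Step 1 shows that some $j\in I$ has $\delta_j\ge0$. An index $i\notin I$ would have $\delta_i\ge0$ and $N(\bv_i,\bv_j)=0$. All four terms in \eqref{eq:N} would then vanish, giving $p_{\bv_i}=p_{\bv_j}$, which is false.

\emph{Step 3. One of $\delta_1,\delta_2$ is negative.} Suppose not; we show that $\bv$ is bad. Put $R=r_1r_2$. All terms on the right of
\begin{equation}\label{eq:two}
\frac1R=f(s_1-s_2)+(t_1-t_2)^2+\delta_1+\delta_2
\end{equation}
are nonnegative. If both $\delta_i$ are positive, then $\delta_i\ge1/(2r_i^2)$, because $2r_i^2\delta_i$ is an integer. So $\delta_1+\delta_2\ge\frac1{2r_1^2}+\frac1{2r_2^2}\ge\frac1R$. Equality must hold throughout, which gives $\bv_1=\bv_2$, a contradiction. Hence some $\delta_i$ is zero, and $R$ is even.

Write $(\alpha,\beta)=R(\nu_2-\nu_1)=r_1c_1(\bv_2)-r_2c_1(\bv_1)\in\ZZ^2$. Then
$$s_1-s_2=-\frac{\alpha+\beta}{2R}\in[0,1],\qquad f(s_1-s_2)+(t_1-t_2)^2=-\frac{\alpha+\beta}{R}-\frac{\alpha\beta}{R^2}.$$
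If $\alpha+\beta\le-2$, then $f(s_1-s_2)\ge f(1/R)>1/R$, contrary to \eqref{eq:two}. If $\alpha+\beta=-1$, then $\alpha\beta\le0$, and \eqref{eq:two} forces $\delta_1=\delta_2=0$. Then $r_1,r_2$ are even, so $\alpha,\beta$ are even, which is impossible. Hence $\beta=-\alpha$, and \eqref{eq:two} gives $\alpha^2\le R$.

Suppose $\alpha=0$. Then $\nu_1=\nu_2$ and $|\delta_1-\delta_2|=1/R$, so $r_2\ch_2(\bv_1)-r_1\ch_2(\bv_2)=\pm1$. The ranks are therefore coprime, so $\nu_1=\nu_2$ is the class of a line bundle $L$. For the index $i$ with $\delta_i=0$ we get $N(L,\bv_i)=-\frac12$, contrary to Lemma \ref{lem:close}(3). So $\alpha\ne0$, and $\bv$ is bad.

By the three steps, $\{\bv_1,\bv_2\}=\{[E],\bv-[E]\}$ for an associated bundle $E$. The reduced Hilbert polynomials fix the order, so $E$ determines the stratum.
\end{proof}

\section{Group actions and split sheaves}\label{s:split}

The following observation takes the place of resolutions.

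\begin{proposition}\label{prop:inj}
The homomorphism $\lambda_\cP\colon K(X)\to\Pic(\cP)$ is injective.
\end{proposition}

\begin{proof}
The condition defining $\cP$ is invariant under twisting by a line bundle, so we may assume $c_1(\bv)=(a,b)$ with $0\le a,b<r$. For $1\le i\le r$ let $L_i=\OO(a_i,b_i)$, where $a_i=1$ for $i\le a$, $b_i=1$ for $i\le b$, and all other $a_i,b_i$ are $0$. The sum $\bigoplus L_i$ has first Chern class $(a,b)$ and discriminant $ab/r^2-\min(a,b)/r\le0$. Hence $\bv=\sum[L_i]-k[\OO_x]$ for some $k\ge1$, where $x\in X$ is a point. The slopes of the $L_i$ lie in $[0,1]$. So $\cP$ contains every sheaf
$$(L_1\otimes I_Z)\oplus(L_2\otimes I_{Z'})\oplus L_3\oplus\dots\oplus L_r,$$
where $Z,Z'$ are finite subschemes whose lengths add up to $k$.

Suppose $\lambda_\cP(\bu)$ is trivial, and put $\bu'=\bu\cdot[L_1]$. Scaling the first summand must act trivially on the fiber of $\lambda_\cP(\bu)$, so $\chi(\bu'\cdot I_Z)=0$. Taking $Z=\emptyset$ and $Z=\{x\}$ gives $\chi(\bu')=\rk\bu'=0$. Now fix $Z'$ and let $Z=\{x\}$ move. This defines a morphism $X\to\cP$. The ideal sheaf sequence of the diagonal shows that $\lambda_\cP(\bu)$ pulls back to $\det(\bu')^{-1}$. So $c_1(\bu')=0$ as well. Thus $\bu'=0$ and $\bu=0$.
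\end{proof}

\begin{corollary}\label{cor:bound}
If $\bv$ is good and has exactly $e\le1$ associated bundles, then $\rk\ker\lambda\le e$.
\end{corollary}

\begin{proof}
Let $\bu\in\ker\lambda$. A trivialization of $\lambda_\cP(\bu)$ over $\cM(\bv)$ is a rational section on the smooth stack $\cP$, and its divisor is supported on the unstable locus. By Proposition \ref{prop:inj}, $\ker\lambda$ therefore embeds in the subgroup of $\Pic(\cP)$ generated by the codimension one components of $\cP\setminus\cM(\bv)$. By Lemma \ref{lem:strata} and Proposition \ref{prop:divisors}, there are at most $e$ of these.
\end{proof}

\section{The Picard group of the moduli space}\label{s:pic}

\subsection{Classes from associated bundles}
Let $E$ be associated to $\bv$ and let $V\in\cM(\bv)$. If $\mu_E\ge\mu_\bv$, then $p_E>p_\bv$. (When the slopes are equal, this holds because $\nu_E=\nu$ and $\Delta_E<\Delta$.) So $R\Hom(E,V)=0$, by \eqref{eq:van} and $\chi(E,\bv)=0$. If $\mu_E<\mu_\bv$, then likewise $R\Hom(V,E)=0$. Put
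$$\overline E=\begin{cases}E^\vee&\text{if }\mu_E\ge\mu_\bv,\\ E^\vee\otimes K_X&\text{if }\mu_E<\mu_\bv.\end{cases}$$
By Serre duality and \eqref{eq:ker}, the primitive class $[\overline E]$ lies in $\ker\lambda$.

The equation $N(E,\bv)=0$ gives $f(s_E-s_\bv)+(t_E-t_\bv)^2\le1/(2r_E^2)$. Since $f(\frac13)>\frac12$, it follows that
\begin{equation}\label{eq:near}
|s_E-s_\bv|<\frac13,\qquad |t_E-t_\bv|\le\frac1{\sqrt2\,r_E}.
\end{equation}
In particular, $E$ is close to every character $\bb$ with $|s_\bb-s_\bv|\le\frac13$ and $|t_\bb-t_\bv|\le1$.

\begin{lemma}\label{lem:pair}
Let $E_1,E_2$ be different bundles associated to $\bv$, and put $\tau_i=t_{E_i}-t_\bv$.
\begin{enumerate}
\item We have $\tau_1\tau_2\le0$.
\item If $\Delta>\frac12$, then $[\overline E_1]$ and $[\overline E_2]$ span a saturated sublattice of $K(X)$ of rank two.
\end{enumerate}
\end{lemma}

\begin{proof}
The characters of $E_1$ and $E_2$ are close and not proportional. By Lemma \ref{lem:close}(3), \eqref{eq:three} and \eqref{eq:near},
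$$0\le\frac{n(E_1,E_2)}{r_{E_1}r_{E_2}}\le-2\tau_1\tau_2-2\delta_\bv\le\frac1{r_{E_1}r_{E_2}}-2\delta_\bv .$$
This proves (1). If $\delta_\bv>0$, it also shows that the integer $n(E_1,E_2)$ is zero. Number the bundles so that $\mu_{E_1}\ge\mu_{E_2}$. Then $\chi(E_1,E_2)=0$. This number equals $\chi(\overline E_2,\overline E_1)$ if both bundles fall in the same case of the definition of $\overline E$. Otherwise it equals $\chi(\overline E_1,\overline E_2)$, by Serre duality. So the matrix $(\chi(\overline E_i,\overline E_j))$ has determinant $1$, which proves (2).
\end{proof}

\subsection{Discriminant one half}
For a family $\cW$ of sheaves $W_c$ on $X$ over a smooth curve $C$, define functors to $D^b(C)$ by
$$\Phi(V)=R\pi_*R\sHom(\cW,q^*V),\qquad \Psi(V)=R\pi_*R\sHom(q^*V,\cW).$$
Their derived fibers at $c$ are $R\Hom(W_c,V)$ and $R\Hom(V,W_c)$. Their classes in $K(C)$ depend only on the character of $V$, and are additive in it. The next result proves Theorem \ref{thm:main}(3b).

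\begin{proposition}\label{prop:half}
Suppose $\Delta=\frac12$, and let $\bw$ be the semistable character of least rank proportional to $\bv$. Then $C=M(\bw)$ is isomorphic to $\PP^1$ and carries a universal family. For any such family $\cW$ and any $c\in C$,
\begin{equation}\label{eq:point}
\Phi(W_c)\cong\Psi(W_c)\cong\OO_c[-1].
\end{equation}
Moreover $\bv=k\bw$ for an integer $k\geq 1$, and $M(\bv)\cong\PP^k$.
\end{proposition}

\begin{proof}
Every semistable sheaf of character $\bw$ is stable, so $C$ is smooth, projective and irreducible of dimension $1-\chi(\bw,\bw)=1$. A universal family exists because the Brauer group of a complex curve vanishes.

Let $V$ be stable with character proportional to $\bw$. Then $\chi(W_c,V)=0$ and $\Ext^2(W_c,V)=0$, so $R\Hom(W_c,V)=0$ unless $V\cong W_c$. Thus $\Phi(W_c)$ is supported at $c$, and near $c$ it is a complex $\OO\to\OO$ in degrees $0$ and $1$. The derivative of its differential at $c$ is, up to sign, the Kodaira--Spencer isomorphism $T_cC\to\Ext^1(W_c,W_c)$. This proves \eqref{eq:point} for $\Phi$, and the same argument applies to $\Psi$.

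By \eqref{eq:point}, the class $[\OO_c]\in K(C)$ does not depend on $c$. So all points of $C$ are linearly equivalent, and $C\cong\PP^1$. For $V$ as above, $\Phi(V)$ has degree $-r_V/r_\bw\ne0$, so $V$ must be one of the $W_c$. Applying this to Jordan--H\"older factors, we find that $\bv=k\bw$ and that the direct sum morphism $\PP^k=\Sym^kC\to M(\bv)$ is bijective. It is an isomorphism because $M(\bv)$ is normal.
\end{proof}

\begin{corollary}\label{cor:half}
If $\Delta=\frac12$, then at least two bundles are associated to $\bv$.
\end{corollary}

\begin{proof}
In Definition \ref{def:bad} we have $s_{\bv_1}=s_{\bv_2}$, so $\chi(\bv_2,\bv_1)=\chi(\bv_1,\bv_2)=-1$. A bad character therefore has $\chi(\bv,\bv)\le-2$. So our $\bv$ is good. Since $\Pic(M(\bv))\cong\ZZ$, the kernel of $\lambda$ has rank at least two. Now apply Corollary \ref{cor:bound}.
\end{proof}

In particular, $\Delta>\frac12$ in parts (1) and (2) of Theorem \ref{thm:main}.

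\subsection{Good characters and intersections of branches}\label{ss:good}
From now on $\Delta>\frac12$. By Theorems \ref{thm:exist} and \ref{thm:yos},
$$\Pic(M(\bv))\cong\bv^\perp/\ker\lambda .$$
As $M(\bv)$ is projective of positive dimension, $\rk\ker\lambda\le2$. If $\ker\lambda$ has rank at most $d$ and contains a saturated sublattice of $K(X)$ of rank $d$, then it equals that sublattice, and $\Pic(M(\bv))\cong\ZZ^{3-d}$.

\begin{proof}[Proof of Theorem \ref{thm:main}(2a) and (3a), and of (1) for good $\bv$]
In (1), Corollary \ref{cor:bound} gives $\ker\lambda=0$. In (2a), it gives $\rk\ker\lambda\le1$, and $\ker\lambda$ contains the primitive class $[\overline E]$. In (3a), $\ker\lambda$ contains the saturated rank two sublattice of Lemma \ref{lem:pair}(2).
\end{proof}

\section{Bad Chern characters}\label{s:bad}

Let $\bv=\bv_1+\bv_2$ be as in Definition \ref{def:bad}, and let $\bw$ be a summand with $\Delta_\bw=\frac12$. The characters $\bv,\bv_1,\bv_2$ have the same $s$, and their values of $t$ differ by at most $1$. Hence
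$$\chi(\bw,\bv)=\chi(\bv,\bw)=-1 .$$
In particular $\bw$ is primitive. Its rank is even and less than $r$, so everything proved above applies with $\bw$ in place of $\bv$.

The next result completes the proof of Theorem \ref{thm:main}(1).

\begin{proposition}
A bad character does not lie above the DLP-surface.
\end{proposition}

\begin{proof}
By Corollary \ref{cor:half}, two different bundles are associated to $\bw$. By Lemma \ref{lem:pair}(1), one of them, say $E$, satisfies $(t_E-t_\bw)(t_\bv-t_\bw)\ge0$. It is close to $\bv$, by \eqref{eq:near} for $\bw$. Lemma \ref{lem:close}(3) and \eqref{eq:three} give
$$0\le N(E,\bv)\le N(E,\bw)+N(\bv,\bw)=\frac1{r\,r_\bw}.$$
So $0\le n(E,\bv)\le r_E/r_\bw<1$. Hence $n(E,\bv)=0$, and $E$ is associated to $\bv$.
\end{proof}

It remains to construct the second relation in part (2b).

\begin{lemma}\label{lem:u}
For a suitable universal family $\cW$ on $M(\bw)\times X$, put
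$$U=\begin{cases}Rq_*(\cW^\vee)&\text{if }\bw=\bv_1,\\ (Rq_*\cW)^\vee\otimes K_X&\text{if }\bw=\bv_2,\end{cases}$$
where the duals are derived. Then $\bu=[U]$ lies in $\ker\lambda$, and $\chi(\bu\cdot\bw)=-1$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:half}, $M(\bw)\cong\PP^1$ has a universal family $\cW$. Suppose $\bw=\bv_1$, so that $p_\bw>p_\bv$. For $V\in\cM(\bv)$ and every $c$, \eqref{eq:van} shows that $R\Hom(W_c,V)$ is one-dimensional and lies in degree $1$. So $\Phi(V)\cong\OO_{\PP^1}(d)[-1]$, where $d$ depends only on $\bv$. After twisting $\cW$ by a line bundle from $\PP^1$, we may assume $d=-1$. For every sheaf $A$ on $X$, the projection formula gives
$$R\Gamma(X,U\otimes^LA)=R\Gamma(\PP^1,\Phi(A)).$$
For $A\in\cM(\bv)$ this vanishes, so $\bu\in\ker\lambda$ by \eqref{eq:ker}. For $A=W_c$ it has Euler characteristic $-1$, by \eqref{eq:point}.

If $\bw=\bv_2$, then $p_\bv>p_\bw$, and in the same way we arrange $\Psi(V)\cong\OO_{\PP^1}(-1)[-1]$ for all $V\in\cM(\bv)$. Serre duality gives $R\Gamma(X,U\otimes^LA)=R\Gamma(\PP^1,\Psi(A))^*[-2]$, and we conclude as before.
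\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2b)]
By \eqref{eq:near}, $E$ is close to $\bv_1$ and $\bv_2$. So $n(E,\bv_i)\ge0$ by Lemma \ref{lem:close}(3). If $\mu_E\ge\mu_\bv$, then $s_E\ge s_\bv=s_{\bv_i}$ and $\chi(\overline E\cdot\bv_i)=\chi(E,\bv_i)$. Otherwise $s_E\le s_{\bv_i}$ and $\chi(\overline E\cdot\bv_i)=\chi(\bv_i,E)$. In both cases
$$\chi(\overline E\cdot\bv_i)=-n(E,\bv_i)\le0\qquad(i=1,2).$$
These two numbers add up to $\chi(\overline E\cdot\bv)=0$, so both vanish.

The linear form $\chi(\,{-}\cdot\bw)$ on $K(X)$ thus takes the value $0$ on the primitive class $[\overline E]$ and the value $-1$ on $\bu$. Hence these two classes span a saturated sublattice of rank two. It is contained in $\ker\lambda$. By \S\ref{ss:good} it equals $\ker\lambda$, and $\Pic(M(\bv))\cong\ZZ$.
\end{proof}

\end{document}
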